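\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title[Approximation numbers of arbitrary operators]
{Approximation numbers of arbitrary operators from $L_p$ to $L_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the approximation numbers of every bounded operator from $L_p$ to $L_q$,
$1<p\le2\le q<\infty$, and more generally of every operator between reflexive spaces
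$X,Y$ such that $X^*$ and $Y$ have type $2$. They agree with the value of a convex
minimization problem for $2$-summing norms, up to a factor $1+\delta$ in the error and a
logarithmic factor in the rank. The exponent of the logarithm is optimal.
For diagonal operators between such spaces with unconditional bases, a formula in terms
of sequence norms reduces the loss to an iterated logarithm. It therefore determines
logarithmic exponents, including those at critical smoothness.
For diagonal operators, the approximation numbers are equivalent to the maximum of the
Gelfand and Kolmogorov numbers, up to a logarithm in the rank. For general operators from
$\ell_p$ to $\ell_q$, this equivalence fails by a power whenever $1<p<2<q<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

For embeddings from $L_p$-type spaces into $L_q$-type spaces with $p<2<q$, random
operators of finite rank can be much more accurate than truncated expansions. Sharp orders
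in this range go back to Gluskin~\cite{Gl}. They have been found one family of embeddings
at a time, by matching a random construction with an inequality between rank and trace.
A recent instance is Guo's solution~\cite{Guo} of the critical Besov problem of
Vyb\'iral~\cite{Vy}. There the best way of grouping the levels depends on the indices,
and each grouping needs its own lower bound.

We ask what determines the approximation numbers of an \emph{arbitrary} operator in this
range. Theorem~\ref{thm:main} answers this question up to a logarithm in the rank. It
shows that Gaussian approximants and rank--trace estimates always meet, without any basis,
symmetry or assumption on the rate of decay.

All spaces are real. For a bounded operator $T:X\to Y$ and a real number $n\ge0$, put
\[
 a_n(T)=\inf\{\|T-A\|:\ \rank A\le n\}.
\]
The Gelfand number $c_n(T)$ is the infimum of $\|T|_{X_0}\|$ over closed subspaces of
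codimension at most $n$. The Kolmogorov number $d_n(T)$ is the infimum of
$\|T:X\to Y/Y_0\|$ over subspaces of dimension at most $n$.

We call $(X,Y)$ \emph{admissible with constant $\tau$} if $X$ and $Y$ are reflexive Banach
spaces and
\[
 \E\Big\|\sum_ig_iy_i\Big\|^2\le\tau^2\sum_i\|y_i\|^2
\]
for all finite families in $X^*$ and in $Y$, where the $g_i$ are independent standard
Gaussian variables. Thus $X^*$ and $Y$ have type $2$. The pairs $(L_p,L_q)$ with
$1<p\le2\le q<\infty$ are admissible. So are the corresponding pairs of Sobolev spaces and
of Schatten classes, and the pairs of Besov or Triebel--Lizorkin spaces with
$1<p_1,q_1\le2\le p_2,q_2<\infty$.

Write $\pi_2(S)$ for the $2$-summing norm and $\pi_2^d(S)=\pi_2(S^*)$. Define
\begin{equation}\label{eq:kappa}
 \kappa_n(T)=\inf\max\left\{\|E\|,\ \frac{\pi_2(T-E-TV)}{\sqrt n},\
 \frac{\pi_2^d(T-E-UT)}{\sqrt n}\right\},
\end{equation}
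where the infimum is taken over $E:X\to Y$, $V:X\to X$ and $U:Y\to Y$ with
\[
 \pi_2(V)\le\sqrt n,\qquad \pi_2^d(U)\le\sqrt n.
\]
This is a convex problem in $(E,U,V)$, and it contains no rank constraint.

\begin{theorem}\label{thm:main}
Let $(X,Y)$ be admissible with constant $\tau$. For every bounded operator $T:X\to Y$,
every $n\in\mathbb N$ and $0<\delta\le1$,
\[
 \kappa_n(T)\le a_n(T)\qquad\text{and}\qquad a_N(T)\le(1+\delta)\,\kappa_n(T),
\]
where $N=C\delta^{-2}n\log(2n/\delta)$ and $C$ depends only on $\tau$.
\end{theorem}

No smaller power of the logarithm works for all pairs $(\ell_p,\ell_q)$ in this range;
see Remark~\ref{rem:sharp}. The central case of the theorem is the inequality
\begin{equation}\label{eq:summing}
 a_{Cn\log(2n)}(T)\le Cn^{-1/2}\max\{\pi_2(T),\pi_2(T^*)\}.
\end{equation}
A contraction of rank $m$ and its adjoint have $2$-summing norm at most $\sqrt m$.
Hence every convex combination of such contractions, however many terms it has, lies
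within $\delta$ of an operator of rank $C\delta^{-2}m\log(2m/\delta)$.

For function spaces one also wants the logarithmic exponent. An embedding between two
spaces with a common unconditional basis is a diagonal operator, and for these we obtain a
finer formula. Let $X$ and $Y$ have normalized $1$-unconditional bases, both denoted by
$(e_i)$. Let $D_\sigma e_i=\sigma_ie_i$, where $\sigma_i\ge0$ and $\sigma_i\to0$.
Define $\mu_n(\sigma)$ as the infimum of all $\eps>0$ with the following property. There
are a set $J$ of at most $n$ indices and finitely supported nonnegative sequences
$b^k,z^k$, indexed by the integers $k\ge0$ with $4^k\le n$, such that
\begin{equation}\label{eq:mu}
\begin{gathered}
 \sigma_i\le\eps\Big(1+\sum_k2^kb_i^kz_i^k\Big)\quad(i\notin J),\qquad
 \sum_k4^k\big(\|b^k\|_Y^2+\|z^k\|_{X^*}^2\big)\le n,\\
 \sum_k(b_i^k)^2\le1,\qquad\sum_k(z_i^k)^2\le1\qquad\text{for all }i.
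\end{gathered}
\end{equation}

\begin{theorem}\label{thm:diag}
Let $(X,Y)$ be admissible with constant $\tau$, and let $D_\sigma$ be as above. Put
$\lambda_n=\log\log(n+16)$. For every $n\in\mathbb N$,
\[
 a_{Cn\lambda_n}(D_\sigma)\le C\mu_n(\sigma),\qquad
 \mu_{Cn\lambda_n}(\sigma)\le Ca_n(D_\sigma),
\]
where $C$ depends only on $\tau$.
\end{theorem}

If one of the two sequences has order $n^{-\alpha}(\log n)^\Gamma$, the other has the same
order up to a power of $\log\log n$. Thus \eqref{eq:mu} determines both $\alpha$ and
$\Gamma$. It applies to the wavelet sequence spaces of weighted, anisotropic and
mixed-smoothness embeddings, with arbitrary weights, whenever the pair is admissible.

For example, let $X=\ell_{q'}$ and $Y=\ell_q$ with $2<q<\infty$, and let
$\sigma=2^{-j/q}$ on a block of $2^j$ coordinates. Assign this block to the index $k$ with
$2^k\asymp2^{-j/q}/\eps$, and put $b^k=z^k=1$ there. Each of about $\log(1/\eps)$ blocks
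costs $\eps^{-2}$. This gives the critical order $(n^{-1}\log n)^{1/2}$ found
in~\cite{Guo}.

For the identity from $\ell_p^M$ to $\ell_q^M$ in our range, Gluskin's theorem says that
$a_n\asymp\max\{c_n,d_n\}$. The last result shows how far this rule extends.

\begin{theorem}\label{thm:max}
\textup{(i)} Under the assumptions of Theorem~\ref{thm:diag},
\[
 a_{Cn\log(2n)}(D_\sigma)\le C\max\{c_n(D_\sigma),d_n(D_\sigma)\},\qquad n\in\mathbb N.
\]
\textup{(ii)} Let $1<p<2<q<\infty$. There is $\eta>0$ such that, for arbitrarily large
$n$, some symmetric matrix $T:\ell_p^M\to\ell_q^M$ with entries $0,\pm1$ satisfies
\[
 a_{n^{1+\eta}}(T)>n^\eta\max\{c_n(T),d_n(T)\}.
\]
\end{theorem}

If $p\in\{1,2\}$ or $q\in\{2,\infty\}$, then $a_n=\max\{c_n,d_n\}$ for all matrices
\cite[Sections~11.5 and~11.6]{Pi}. So the rule holds for all matrices on the boundary of
the range $1\le p\le2\le q\le\infty$, and at no interior point.

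\subsection{Earlier results and the proof}

Gluskin's estimates were applied to diagonal operators and Besov embeddings by
Linde~\cite{Li}. Gordon, K\"onig and Sch\"utt~\cite{GKS} developed Gaussian estimates for
approximation numbers, and Hinrichs~\cite{Hi} treated identities between symmetric
sequence spaces. For admissible pairs, the theorem of Pajor and
Tomczak-Jaegermann~\cite{PT} gives $c_n(T)\le Cn^{-1/2}\pi_2(T)$ and
$d_n(T)\le Cn^{-1/2}\pi_2(T^*)$. Inequality~\eqref{eq:summing} is their counterpart for
linear methods. In view of Theorem~\ref{thm:max}(ii), it cannot be deduced from a general
comparison with $c_n$ and $d_n$. Comparisons between $s$-numbers in arbitrary spaces lose
powers of $n$; see Ullrich~\cite{Ul} for a sharp result.

Convex relaxations are known on the boundary of the range. Semidefinite programs for
Kolmogorov widths in Euclidean space appear in~\cite{VVYZ,Ne}, and Lee and
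Shraibman~\cite{LS} relate approximate rank in the $\ell_1\to\ell_\infty$ norm to a
factorization norm. In both settings the linear and Kolmogorov widths coincide.
The theorem of~\cite{Guo} has no iterated logarithm, and it includes quasi-Banach,
endpoint and fine indices that are not admissible. We do not recover those cases, and we
do not know whether $\lambda_n$ can be removed from Theorem~\ref{thm:diag}.

Section~\ref{sec:prelim} lists standard tools; the short proofs are in
Appendix~\ref{app}. Section~\ref{sec:gauss} extends the Gaussian estimate
of~\cite[Lemma~4.2]{Guo} from one factorization to a sum of factorizations, with an error
independent of the number of terms. Section~\ref{sec:convex} contains the main step. The
two $2$-summing conditions give two different factorizations through Hilbert space. The
spectral decomposition of one Hilbert norm relative to the other splits the operator into
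logarithmically many pieces, which take the place of wavelet levels.

In Section~\ref{sec:diag}, a minimax argument attaches an interval of scales to each
coordinate. When the coordinates are ordered by the right endpoints, the error matrix of
any approximant becomes almost triangular, and a determinant bounds the rank from below.
Rank bounds for perturbed triangular matrices under entrywise assumptions were obtained by
Milo~\cite{Mi}; we need a Hilbert--Schmidt variant. Section~\ref{sec:max} proves
Theorem~\ref{thm:max}.

\section{Summing norms and Gaussian averages}\label{sec:prelim}

From now on $(X,Y)$ is admissible, and therefore so is $(Y^*,X^*)$. Implicit constants
depend only on $\tau$. Hilbert spaces are denoted by $H$, their norms by $|\cdot|$, and
the Hilbert--Schmidt norm by $\|\cdot\|_{S_2}$. Recall that $\pi_2(S)$ is the least
constant such that
\[
 \sum_i\|Sx_i\|^2\le\pi_2(S)^2\sup_{\|x^*\|\le1}\sum_i\langle x_i,x^*\rangle^2
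\]
for all finite families. It is an ideal norm, equal to $\|\cdot\|_{S_2}$ between Hilbert
spaces. By Pietsch's theorem~\cite[Chapter~2]{DJT}, a $2$-summing operator factors through
a Hilbert space as
\begin{equation}\label{eq:pietsch}
 S=BZ,\qquad\|B\|\le1,\qquad\pi_2(Z)\le\pi_2(S).
\end{equation}

For $B:H\to Y$, let $\ell(B)$ be the supremum of $(\E\|\sum_ig_iBh_i\|^2)^{1/2}$ over
finite orthonormal families. Then $\|B\|\le\ell(B)$, and $\ell(BR)\le\ell(B)\|R\|$ for
operators $R$ between Hilbert spaces. If $\ell(B)<\infty$, then $B$ is compact by
Sudakov's inequality. Type $2$ gives
\begin{equation}\label{eq:type}
 \ell(B)\lesssim\pi_2(B^*),\qquad\ell(Z^*)\lesssim\pi_2(Z)
 \qquad(B:H\to Y,\ Z:X\to H);
\end{equation}
see \cite[Chapter~12]{DJT} or \cite[\S25]{TJ}.

\begin{lemma}\label{lem:basic}
Let $n\in\mathbb N$.
\begin{enumerate}
\item[(a)] If $S$ is a $2$-summing operator on a Hilbert space, then its restriction to
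some closed subspace of codimension at most $n$ has norm at most $n^{-1/2}\pi_2(S)$.
\item[(b)] If $R$ is a finite-rank operator on a Banach space, then
$|\tr R|\le\sqrt{\rank R}\,\pi_2(R)$.
\item[(c)] If $A$ is an operator of rank at most $n$ between reflexive spaces, there are
$V$ and $U$ with $AV=A=UA$, $\pi_2(V)\le\sqrt n$ and $\pi_2^d(U)\le\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lattice}
Suppose that $Y$ has a normalized $1$-unconditional basis, and let $\Omega$ be a finite
set of indices.
\begin{enumerate}
\item[(a)] For $B:H\to Y$ we have $\|(|B^*e_i^*|)_{i\in\Omega}\|_Y\lesssim\ell(B)$.
Moreover, $\|y\|_Y\lesssim\|y\|_2$ and $\|y^*\|_2\lesssim\|y^*\|_{Y^*}$.
\item[(b)] For finitely supported $b$ we have $\pi_2(D_b:Y^*\to\ell_2)\le\|b\|_Y$ and
$\ell(D_b:\ell_2\to Y)\lesssim\|b\|_Y$.
\item[(c)] Let $\mathcal U(Y)$ be the compact convex set of all $u\in[0,\infty)^\Omega$
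such that $\sum_{i\in\Omega}u_iy_i^2\le\|y\|_Y^2$ for every $y$. If $y$ is supported in
$\Omega$, then $\|y\|_Y^2\lesssim\max_{u\in\mathcal U(Y)}\sum_iu_iy_i^2$.
\end{enumerate}
The same statements hold with $X^*$ in place of $Y$.
\end{lemma}

In the setting of Theorem~\ref{thm:diag}, parts (a) and (b) imply
\begin{equation}\label{eq:diagnorm}
 \|D_\rho\|\lesssim\|\rho\|_\infty,\qquad\pi_2(D_\rho)\lesssim\|\rho\|_{X^*},\qquad
 \pi_2^d(D_\rho)\lesssim\|\rho\|_Y
\end{equation}
for $D_\rho:X\to Y$. We use the last two bounds only for finitely supported $\rho$.

\section{Gaussian approximation on several scales}\label{sec:gauss}

In this section, suprema over $x$ and $y$ are taken over the unit balls of $X$ and $Y^*$.
We begin with a version of Chevet's inequality~\cite{Ch} for sums. The comparison process
is of the kind used by Gordon~\cite{Go}.

\begin{lemma}\label{lem:chevet}
Let $B_k:H_k\to Y$ and $Z_k:X\to H_k'$ be finitely many operators, with $H_k,H_k'$
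finite-dimensional. Let $G_k:H_k'\to H_k$, $g_k\in H_k$ and $h_k\in H_k'$ be independent
standard Gaussian matrices and vectors. Then
\[
 \E\Big\|\sum_kB_kG_kZ_k\Big\|\le\E\sup_x\Big\|\sum_k|Z_kx|B_kg_k\Big\|
 +\E\sup_y\Big\|\sum_k|B_k^*y|Z_k^*h_k\Big\|.
\]
\end{lemma}

\begin{proof}
For Euclidean vectors $u,u'$ and $v,v'$,
\[
 \|u\otimes v-u'\otimes v'\|_{S_2}^2\le
 \big||u|v-|u'|v'\big|^2+\big||v|u-|v'|u'\big|^2 .
\]
Indeed, put $a=|u||v|$ and $a'=|u'||v'|$, and let $\alpha,\beta$ be the cosines of the
angles between $u,u'$ and between $v,v'$. The right side exceeds the left by
$(a-a')^2+2aa'(1-\alpha)(1-\beta)$. Apply this with $u=Z_kx$, $v=B_k^*y$ and sum over $k$.
The increments of the process $\sum_k\langle G_kZ_kx,B_k^*y\rangle$ are then dominated by
those of
\[
 \sum_k\big(|Z_kx|\langle g_k,B_k^*y\rangle+|B_k^*y|\langle h_k,Z_kx\rangle\big).
\]
The Sudakov--Fernique inequality completes the proof.
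\end{proof}

\begin{proposition}\label{prop:gauss}
Let $I$ be a nonempty finite set of nonnegative integers, and let
$T=\sum_{k\in I}2^kB_kZ_k$, where $B_k:H_k\to Y$ and $Z_k:X\to H_k$ satisfy
\begin{equation}\label{eq:bessel}
 \sup_x\sum_k|Z_kx|^2\le1,\qquad\sup_y\sum_k|B_k^*y|^2\le1.
\end{equation}
Suppose that the numbers $w_k=4^k(\ell(B_k)^2+\ell(Z_k^*)^2)$ are finite. Then
\[
 a_N(T)\lesssim1,\qquad N=\sum_{k\in I}\big(w_k+2|I|4^k\big).
\]
\end{proposition}

\begin{proof}
Each $B_k$ is compact. Inserting an orthogonal projection of finite rank between $B_k$ and
$Z_k$ therefore changes $T$ arbitrarily little, so we may assume $\dim H_k<\infty$.
Put $m_k=\lceil w_k\rceil+|I|4^k$. Take independent standard Gaussian matrices
$G_k:\mathbb R^{m_k}\to H_k$ and set
\[
 A=\sum_k\frac{2^k}{m_k}B_kG_kG_k^*Z_k .
\]
Then $\rank A\le N$ and $\E A=T$. We show that $\E\|A-T\|\lesssim1$.

\medskip\noindent\textbf{Step 1.}\quad
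We decouple as in \cite[Lemma~4.2]{Guo}. Let $G_k'$ be independent copies, and let
$F_k,F_k'=(G_k\pm G_k')/\sqrt2$. These are independent standard Gaussian matrices, and
$G_kG_k^*-G_k'G_k'^*=F_kF_k'^*+F_k'F_k^*$. Jensen's inequality and
Lemma~\ref{lem:chevet}, applied conditionally on the $F_k'$, give
\begin{align*}
 \tfrac12\E\|A-T\|&\le\E\Big\|\sum_k\frac{2^k}{m_k}B_kF_kF_k'^*Z_k\Big\|\\
 &\le\E\sup_x\Big\|\sum_k\frac{2^k}{m_k}|F_k'^*Z_kx|B_kg_k\Big\|
 +\E\sup_y\Big\|\sum_k\frac{2^k}{m_k}|B_k^*y||h_k|Z_k^*g_k\Big\|.
\end{align*}
Here $h_k\in\mathbb R^{m_k}$, and we used that $F_k'h_k$ has the law of $|h_k|g_k$.

The matrix deviation inequality \cite[Theorem~1.1]{LMPV} states that
\[
 \E\sup_{t\in\mathcal T}\big||Gt|-\sqrt m\,|t|\big|
 \lesssim\E\sup_{t\in\mathcal T}|\langle g,t\rangle|
\]
for a standard Gaussian matrix $G$ with $m$ rows and a bounded set $\mathcal T$. Hence
\[
 \E\sup_x\big||F_k'^*Z_kx|-\sqrt{m_k}|Z_kx|\big|\lesssim\ell(Z_k^*),\qquad
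 \E\big||h_k|-\sqrt{m_k}\big|\lesssim1.
\]
Replace $|F_k'^*Z_kx|$ by $\sqrt{m_k}|Z_kx|$, and $|h_k|$ by $\sqrt{m_k}$. By independence,
the cost of these replacements is at most a constant times
\[
 \sum_k\frac{2^k}{m_k}\ell(B_k)\ell(Z_k^*)\le\sum_k2^{-k}\le2 .
\]

\medskip\noindent\textbf{Step 2.}\quad
By \eqref{eq:bessel}, the first of the two remaining terms is at most $\E\|M\|$, where
\[
 M:\ell_2^I\to Y,\qquad M\theta=\sum_k\theta_k2^km_k^{-1/2}B_kg_k.
\]
The columns of $M$ are independent and symmetric, with second moments at most one.
Type~$2$ gives $\E\|M\theta\|\lesssim1$ for each unit vector $\theta$. Since $\|B_k\|\le1$
and $m_k\ge|I|4^k$, the function $(g_k)_k\mapsto\|M\theta\|$ is Lipschitz with constant
$|I|^{-1/2}$. Take a $\frac12$-net $\mathcal N$ of the unit sphere with at most $5^{|I|}$
points. Gaussian concentration yields
\[
 \E\|M\|\le2\,\E\max_{\theta\in\mathcal N}\|M\theta\|
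 \lesssim1+|I|^{-1/2}\sqrt{\log|\mathcal N|}\lesssim1 .
\]
The second term is estimated in the same way in $X^*$.
\end{proof}

\section{The convex formula}\label{sec:convex}

\subsection{Comparison of two factorizations}

The case $S_1=S_2$, $r=0$ of the next proposition is \eqref{eq:summing}.

\begin{proposition}\label{prop:two}
Let $S_1,S_2:X\to Y$ satisfy $\pi_2(S_1)\le1$, $\pi_2^d(S_2)\le1$ and
$\rank(S_1-S_2)\le r$. For every $m\ge1$ there is $N\lesssim(m+r)\log(2m)$ such that
$a_N(S_2)\lesssim m^{-1/2}$.
\end{proposition}

\begin{proof}
We may assume $m=4^K$ with $K\ge1$. Apply \eqref{eq:pietsch} to $S_1$ and $S_2^*$, and
then use \eqref{eq:type}. This gives factorizations $S_\nu=B_\nu Z_\nu$ through Hilbert
spaces $H_\nu$, $\nu=1,2$, in which all four operators are contractions and
\[
 \ell(Z_1^*)\lesssim1,\qquad\ell(B_2)\lesssim1 .
\]

\medskip\noindent\textbf{Step 1.}\quad
Put $X_0=\ker(S_1-S_2)$. Let $H\subset H_1\oplus H_2$ be the closure of
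$\{(Z_1x,Z_2x):x\in X_0\}$, with coordinate maps $J_\nu:H\to H_\nu$. Then
\[
 B_1J_1=B_2J_2,\qquad J_1^*J_1+J_2^*J_2=I_H.
\]
For $0\le k<K$, let $\Pi_k$ be the spectral projection of $(J_1^*J_1)^{1/2}$ for the
interval $(2^{-k-1},2^{-k}]$. Let $\Pi_K$ correspond to $[0,2^{-K}]$. Let $P_k$ and $Q_k$
be the orthogonal projections onto the closures of $J_1\Pi_kH$ and $J_2\Pi_kH$.
The $\Pi_k$ commute with both $J_\nu^*J_\nu$. Therefore the $P_k$ are mutually orthogonal,
so are the $Q_k$, and
\[
 P_kJ_1=J_1\Pi_k,\qquad Q_kJ_2=J_2\Pi_k .
\]

Let $h\in\Pi_kH$. If $k<K$, then $|J_2h|\le|h|\le2^{k+1}|J_1h|$. The map
$J_1h\mapsto J_2h$, extended by zero on $\ker P_k$, is thus an operator
$\Delta_k:H_1\to Q_kH_2$ with
\begin{equation}\label{eq:Delta}
 \Delta_kJ_1=Q_kJ_2,\qquad\|\Delta_k\|\le2^{k+1}\qquad(0\le k<K).
\end{equation}
If $k\ge1$, then $|J_2h|\ge|h|/2$, and so $|J_1h|\le2^{1-k}|J_2h|$. For $y\in Y^*$ we have
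$\langle B_2^*y,J_2h\rangle=\langle P_kB_1^*y,J_1h\rangle$. It follows that
\begin{equation}\label{eq:decay}
 |Q_kB_2^*y|\le2^{1-k}|P_kB_1^*y|\qquad(1\le k\le K).
\end{equation}

\medskip\noindent\textbf{Step 2.}\quad
For $k<K$, the operator $Q_kZ_2-\Delta_kZ_1$ vanishes on $X_0$ by \eqref{eq:Delta}. Its
range is therefore a subspace of $Q_kH_2$ of dimension at most $r$. Let $Q_k'$ be the
orthogonal projection onto the complement of this range in $Q_kH_2$. Then, on all of $X$,
\begin{equation}\label{eq:agree}
 Q_k'Z_2=Q_k'\Delta_kZ_1,\qquad\rank(Q_k-Q_k')\le r.
\end{equation}
The operator $Z_2-\sum_{k\le K}Q_kZ_2$ also vanishes on $X_0$. Consequently,
\[
 S_2=R+B_2Q_KZ_2+S,\qquad S=\sum_{k<K}B_2Q_k'Z_2,\qquad\rank R\le(K+1)r.
\]
The middle term has norm at most $2^{1-K}$ by \eqref{eq:decay}.

\medskip\noindent\textbf{Step 3.}\quad
For $1\le j\le K$ and $k=K-j$, put $\widetilde B_j=\frac132^kB_2Q_k'$ and
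$\widetilde Z_j=Q_k'Z_2$. Then $\sum_j2^j\widetilde B_j\widetilde Z_j=\frac132^KS$.
Orthogonality and \eqref{eq:decay} give
\[
 \sum_j|\widetilde Z_jx|^2\le\|x\|^2,\qquad
 \sum_j|\widetilde B_j^*y|^2\le\tfrac19\big(|B_2^*y|^2+4|B_1^*y|^2\big)\le\|y\|^2.
\]
We have $\ell(\widetilde B_j)\lesssim2^k$. By \eqref{eq:Delta} and \eqref{eq:agree}, also
$\ell(\widetilde Z_j^*)\lesssim2^k$. Proposition~\ref{prop:gauss} therefore applies with
$w_j\lesssim4^K$ and $|I|=K$. It approximates $S$ with error $\lesssim2^{-K}$ and rank
$\lesssim K4^K$.
\end{proof}

\subsection{Removal of the large part}

\begin{lemma}\label{lem:resolvent}
Let $n\in\mathbb N$ and $A=AV+S$, where $\pi_2(V)\le\sqrt n$ and $S$ is $2$-summing.
Then $A=R+S'$ with $\rank R\le5n$ and $\pi_2(S')\le3\pi_2(S)$.
\end{lemma}

\begin{proof}
Write $V=BZ$ as in \eqref{eq:pietsch}. Apply Lemma~\ref{lem:basic}(a) to $ZB$ with $4n$,
and to $SB$ with $n$. Intersecting the two subspaces gives an orthogonal projection $Q$
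such that
\[
 \rank(I-Q)\le5n,\qquad\|ZBQ\|\le\tfrac12,\qquad\|SBQ\|\le n^{-1/2}\pi_2(S).
\]
The operator $I-BQZ$ has the inverse $I+BQ(I-ZBQ)^{-1}Z$. Multiply the identity
$A(I-BQZ)=AB(I-Q)Z+S$ on the right by this inverse. We obtain $A=R+S'$ with
$\rank R\le5n$ and
\[
 S'=S+SBQ(I-ZBQ)^{-1}Z .
\]
The last term has $2$-summing norm at most $n^{-1/2}\pi_2(S)\cdot2\cdot\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=A+E$ with $\rank A\le n$, and take $U,V$ from Lemma~\ref{lem:basic}(c). Then
$T-E-TV=-EV$ and $T-E-UT=-UE$. Hence $\kappa_n(T)\le\|E\|$, which proves the first
inequality.

For the second, let $\eps>\kappa_n(T)$, and choose $(E,U,V)$ for which the maximum in
\eqref{eq:kappa} is at most $\eps$. Put $A=T-E$. Then
\[
 \pi_2(A-AV)\le2\eps\sqrt n,\qquad\pi_2^d(A-UA)\le2\eps\sqrt n.
\]
Lemma~\ref{lem:resolvent}, applied to $A$ and to $A^*$, gives $A=R_1+S_1=R_2+S_2$ with
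\[
 \rank R_\nu\le5n,\qquad\pi_2(S_1)\le6\eps\sqrt n,\qquad\pi_2^d(S_2)\le6\eps\sqrt n.
\]
In particular $\rank(S_1-S_2)\le10n$. Since $T=E+R_2+S_2$, Proposition~\ref{prop:two} gives
\[
 a_N(T)\le\eps+C\eps\sqrt{n/m},\qquad N\lesssim(m+n)\log(2m).
\]
Take $m=C^2\delta^{-2}n$ and let $\eps$ decrease to $\kappa_n(T)$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $D_\sigma:\ell_{q'}\to\ell_q$ be the block operator from the introduction.
By \cite[Theorem~5.1]{Guo}, $a_N(D_\sigma)\asymp(N^{-1}\log N)^{1/2}$. In
\eqref{eq:kappa}, take $U=V=0$ and let $E$ consist of the entries $\sigma_i\le n^{-1/2}$.
Then \eqref{eq:diagnorm} gives $\kappa_n(D_\sigma)\le C_qn^{-1/2}(\log n)^{1/q}$.
An estimate $a_N\le C\kappa_n$ therefore requires $N\ge cn(\log n)^{1-2/q}$. As $q$ is
arbitrary, the exponent of the logarithm in Theorem~\ref{thm:main} and in
\eqref{eq:summing} cannot be lowered.
\end{remark}

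\section{Diagonal operators}\label{sec:diag}

This section proves Theorem~\ref{thm:diag}.

\subsection{The upper bound}

Suppose that \eqref{eq:mu} holds. After decreasing the $b^k$, we can write
\[
 \sigma=\sigma\mathbf 1_J+\rho+\eps\sum_k2^kb^kz^k,\qquad0\le\rho\le\eps.
\]
The first term gives an operator of rank at most $n$, and $\|D_\rho\|\lesssim\eps$.
Put $B_k=D_{b^k}:\ell_2\to Y$ and $Z_k=D_{z^k}:X\to\ell_2$. By
Lemma~\ref{lem:lattice}(a) and (b), these operators satisfy \eqref{eq:bessel} up to a
constant, and $\sum_kw_k\lesssim n$.

Let $s\le1+\log_4n$ be the number of indices $k$. Apply Proposition~\ref{prop:gauss}
separately to the indices with $4^k\le n/s$ and to the others. The first group needs rank
$\lesssim n$. The second has at most $1+\log_4s$ elements, and so needs rank
$\lesssim n(1+\log s)$. Thus $a_{Cn\lambda_n}(D_\sigma)\lesssim\eps$.

\subsection{The lower bound}

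Put $\delta=1/40$, and suppose that
\[
 D_\sigma=A+E,\qquad\rank A\le n,\qquad\|E\|\le\delta.
\]
By homogeneity, it suffices to prove that $\mu_N(\sigma)\le2$ for some
$N\lesssim n\lambda_n$. Write $E_{ij}=\langle Ee_j,e_i^*\rangle$, and put
$F_{ij}=E_{ij}/\sigma_i$ when $\sigma_i,\sigma_j>1$. Every finite principal submatrix of
$I-F$ has rank at most $n$.

Let $K\ge1$ be minimal with $4^K\ge n$. The set $J_0=\{i:\sigma_i>2^K\}$ has fewer than
$2n$ elements. Otherwise, the restriction of $F$ to $2n$ of its elements would have
squared Hilbert--Schmidt norm at most $4\delta^2n<n$. This is impossible, because that
restriction is the identity on a subspace of dimension $n$. It remains to treat the finite
set $\Omega=\{i:1<\sigma_i\le2^K\}$. For $i\in\Omega$, define $l_i\in\{1,\dots,K\}$ by
$2^{l_i-1}<\sigma_i\le2^{l_i}$.

\medskip\noindent\textbf{Step 1.}\quad
For each $i\in\Omega$, consider nonnegative numbers $\theta_i$ and $\phi_i^k,\psi_i^k$,
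$l_i\le k\le K$, with total sum one. Put $\phi_i^k=\psi_i^k=0$ for other $k$. For
$u^k\in\mathcal U(Y)$ and $v^k\in\mathcal U(X^*)$, $1\le k\le K$, set
\[
 \Phi=\sum_{i\in\Omega}\Big(\theta_i+\sum_k\phi_i^k(\sigma_i^2u_i^k+4^kv_i^k)
 +\sum_k\psi_i^k(4^ku_i^k+\sigma_i^2v_i^k)\Big).
\]
This function is affine in $(\theta,\phi,\psi)$ and in $(u,v)$, and both range over
compact convex sets. Fix a saddle point, minimizing in the first group of variables and
maximizing in the second. Let $W$ be its value.

Define nonnegative sequences supported in $\Omega$ by
\[
 (b_i^k)^2=4^{-k}\sigma_i^2\phi_i^k+\psi_i^k,\qquad
 (z_i^k)^2=\phi_i^k+4^{-k}\sigma_i^2\psi_i^k .
\]
They satisfy the second line of \eqref{eq:mu}. Maximality in $(u,v)$ and
Lemma~\ref{lem:lattice}(c) give
\[
 \sum_i\theta_i\le W,\qquad\sum_k4^k\big(\|b^k\|_Y^2+\|z^k\|_{X^*}^2\big)\lesssim W.
\]
By the Cauchy--Schwarz inequality, $2^kb_i^kz_i^k\ge\sigma_i(\phi_i^k+\psi_i^k)$.
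Thus \eqref{eq:mu} holds with $\eps=2$, with $J=J_0\cup\{i:\theta_i>1/2\}$, and with some
$N\lesssim n+W$ in place of $n$. We must show that $W\lesssim n\log(K+1)$.

\medskip\noindent\textbf{Step 2.}\quad
Minimality in $(\theta,\phi,\psi)$ gives $W=\sum_iw_i$, where
\[
 w_i=\min_{l_i\le k\le K}\min\{1,\ \sigma_i^2u_i^k+4^kv_i^k,\ 4^ku_i^k+\sigma_i^2v_i^k\}.
\]
Let $\Omega_1=\{i\in\Omega:u_i^{l_i}\ge v_i^{l_i}\}$ and $W_1=\sum_{i\in\Omega_1}w_i$.
Passing to adjoints exchanges $u$ and $v$, so it is enough to bound $W_1$. All indices
below lie in $\Omega_1$.

Since $4^{l_i}<4\sigma_i^2$, we have $w_i\le5\sigma_i^2u_i^{l_i}$. Let $t_i\le K$ be
maximal such that
\begin{equation}\label{eq:run}
 w_i\le5\sigma_i^2u_i^k\qquad\text{for }l_i\le k\le t_i.
\end{equation}
If $t_i<K$, then $\sigma_i^2u_i^k<w_i/5$ at $k=t_i+1$. The definition of $w_i$ then gives
\begin{equation}\label{eq:end}
 w_i\le5\cdot4^{t_i}v_i^{t_i+1}.
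\end{equation}

The columns and rows of $E$ have norm at most $\delta$ in $Y$ and $X^*$, respectively.
Hence $\sum_iu_i^kE_{ij}^2\le\delta^2$ and $\sum_jv_j^kE_{ij}^2\le\delta^2$ for every $k$.
For the pairs $(i,j)$ with $l_i\le t_j\le t_i$, we use \eqref{eq:run} and the columns:
\[
 \sum_{l_i\le t_j\le t_i}w_iw_jF_{ij}^2\le5\sum_jw_j\sum_iu_i^{t_j}E_{ij}^2
 \le5\delta^2W_1.
\]
For the pairs with $t_j<l_i$, we use \eqref{eq:end} at $j$ and the rows:
\[
 \sum_{t_j<l_i}w_iw_jF_{ij}^2\le5\delta^2\sum_i\frac{w_i}{\sigma_i^2}\sum_{t<l_i}4^t
 \le7\delta^2W_1.
\]
Finally, $w_i\le5\sigma_i^2\sum_ku_i^k$, so the columns also bound the sum over all pairs.
We have shown that
\begin{equation}\label{eq:triangle}
 \sum_{t_j\le t_i}w_iw_jF_{ij}^2\le12\delta^2W_1,\qquad
 \sum_{i,j}w_iw_jF_{ij}^2\le5K\delta^2W_1.
\end{equation}

\medskip\noindent\textbf{Step 3.}\quad
We may assume $W_1\ge16$. Select each $i\in\Omega_1$ independently with probability $w_i$.
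By Chebyshev's inequality, the number $h$ of selected indices is at least $W_1/2$ with
probability at least $3/4$. Apply Markov's inequality, with factor four, to the two
off-diagonal sums whose expectations are bounded in \eqref{eq:triangle}. Some selection
satisfies all three conditions.

On this selection write $F=L+G$, where $G$ consists of the entries with $t_i<t_j$. The
matrix $G$ is nilpotent. Since $|F_{ii}|\le\delta$ and $W_1\le2h$,
\[
 \|L\|_{S_2}^2\le97\delta^2h\le\frac h{16},\qquad
 \|I-G\|_{S_2}^2\le(1+40K\delta^2)h\le(K+1)h.
\]
Let $s_1\ge\dots\ge s_h$ be the singular values of $I-G=(I-F)+L$. Their product is one.
Also $\sum_{j>n}s_j^2\le h/16$, because $\rank(I-F)\le n$. If $h>2n$, the
arithmetic--geometric mean inequality gives
\[
 1=\prod_{j}s_j^2\le\Big(\frac{(K+1)h}n\Big)^n\Big(\frac h{16(h-n)}\Big)^{h-n}
 \le\Big(\frac{(K+1)h}n\Big)^n8^{-h/2}.
\]
In either case $h\lesssim n\log(K+1)$. Hence $W_1\le2h\lesssim n\lambda_n$, and
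Theorem~\ref{thm:diag} is proved.\qed

\section{Comparison with Gelfand and Kolmogorov numbers}\label{sec:max}

We use the identities $c_n(T)=d_n(T^*)$ and $d_n(T)=c_n(T^*)$, valid between reflexive
spaces.

\subsection{The diagonal case}

\begin{proof}[Proof of Theorem~\ref{thm:max}\textup{(i)}]
Let $\eps>\max\{c_n(D_\sigma),d_n(D_\sigma)\}$. There is a subspace $Y_0$ of dimension at
most $n$ such that $\sigma_ie_i=y_i+f_i$ with $y_i\in Y_0$ and $\|f_i\|\le\eps$.
Lemma~\ref{lem:basic}(c), applied to the inclusion of $Y_0$, gives an operator $U$ that
fixes $Y_0$ and has $\pi_2^d(U)\le\sqrt n$. Factor it as $U=BZ$ with $\|Z\|\le1$ and
$\ell(B)\lesssim\sqrt n$. The $i$th coordinate of the identity
$\sigma_i(I-U)e_i=(I-U)f_i$ gives
\[
 \sigma_i(1-U_{ii})\le\eps\big(1+|B^*e_i^*|\big).
\]
Suppose that $U_{ii}>1/2$ on a finite set $J$, and let $P_J$ be the coordinate projection.
Lemma~\ref{lem:basic}(b) gives $|J|/2\le\tr(P_JU)^*\le\sqrt{|J|n}$. So there are at most
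$4n$ such indices.

Repeat the argument for the adjoint. Let $\rho$ equal $(\sigma-2\eps)_+$ outside the at
most $8n$ exceptional indices, and zero on them. Lemma~\ref{lem:lattice}(a) gives
$\|\rho\|_Y+\|\rho\|_{X^*}\lesssim\eps\sqrt n$. By \eqref{eq:diagnorm} and
\eqref{eq:summing}, $a_{Cn\log(2n)}(D_\rho)\lesssim\eps$. The difference
$D_\sigma-D_\rho$ is the sum of an operator of rank at most $8n$ and one of norm
$\lesssim\eps$.
\end{proof}

\subsection{Signed sums along lines}

\begin{proof}[Proof of Theorem~\ref{thm:max}\textup{(ii)}]
Constants now depend on $p$ and $q$. Put $r=p'$. Passing to adjoints if necessary, we
assume $2<r\le q$. Choose $\gamma$ with
\begin{equation}\label{eq:gamma}
 \frac2q<\gamma<\min\Big\{\frac rq,\ 1-\frac2r+\frac2q\Big\};
\end{equation}
in particular $\gamma<1$. Let $k$ be a large prime and let $D\asymp k^\gamma$ be even. Fix
$D$ directions in the plane $\mathbb F_k^2$ and signs $\epsilon_1,\dots,\epsilon_D$ with
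sum zero. Let $K_s$ be the sum of $\mathbf 1_L\otimes\mathbf 1_L$ over the $k$ lines $L$
in direction $s$, and set
\[
 T=\sum_{s=1}^D\epsilon_sK_s,\qquad M=k^2,\qquad
 \eps=k^{1/r+1/q},\qquad\nu=D^2k^{2/r-2/q}.
\]
Each row of $T$ has $D(k-1)$ entries $\pm1$, and its other entries vanish. The operators
$P_s=k^{-1}K_s-k^{-2}\mathbf 1\otimes\mathbf 1$ are mutually orthogonal projections of
rank $k-1$, and $T=k\sum_s\epsilon_sP_s$. With $P=\sum_sP_s$ we thus have $T=PT$ and
$|Tx|=k|Px|$.

\medskip\noindent\textbf{Step 1.}\quad
Suppose that $T=A+E$ with $\|E:\ell_p^M\to\ell_q^M\|\le\eps/4$. For each line,
$|\langle E\mathbf 1_L,\mathbf 1_L\rangle|\le\frac14\eps k^{1/p+1/q'}=k^2/4$. Therefore
\[
 \tr TA=\tr T^2-\tr TE\ge Dk^2(k-1)-\tfrac14Dk^3\ge\tfrac14Dk^3 .
\]
The rows of $E$ have $\ell_r$-norm at most $\eps$, so $\|E\|_{S_2}\le k^{2-2/r}\eps$.
By \eqref{eq:gamma}, the same bound holds for $\|T\|_{S_2}\le(Dk^3)^{1/2}$ when $k$ is
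large. Since $\tr TA\le k\sqrt{\rank A}\,\|A\|_{S_2}$, we get $\rank A\ge\nu/64$. Thus
\begin{equation}\label{eq:lineslower}
 a_m(T)\ge\eps/4\qquad(m<\nu/64).
\end{equation}

\medskip\noindent\textbf{Step 2.}\quad
Since $T$ is symmetric, $c_n(T)$ and $d_n(T)$ are the Gelfand numbers of
$T:\ell_{a'}^M\to\ell_b^M$ for $(a,b)=(r,q)$ and $(a,b)=(q,r)$, respectively. Let
$1\le n\le\nu$ be an integer, and put $h=\sqrt{\nu/n}$ and $\beta=k^{2/a-2/r}\le1$.

The theorem of Pajor and Tomczak-Jaegermann~\cite{PT} states that
$c_n(Z)\lesssim n^{-1/2}\ell(Z^*)$ for operators $Z$ into a Hilbert space. The diagonal
entries of $P$ are at most $D/k$, so $\ell(P:\ell_2^M\to\ell_a^M)\lesssim
k^{2/a}\sqrt{D/k}$. Hence there is a subspace of codimension at most $n$ in which every
$x$ with $\|x\|_{a'}\le1$ has an image $f=Tx$ with
\[
 |f|\lesssim h\beta\eps\sqrt{k/D},\qquad
 \|f\|_\infty\le(Dk)^{1/a}\le\eps D^{1/r}k^{-1/q}.
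\]
The second bound is H\"older's inequality for the rows of $T$.

Let $\Sigma$ index the $D$ coordinates of $f$ that are largest in modulus. The
off-diagonal entries of $P$ have modulus at most $1/k$, so the principal submatrix of $P$
on $\Sigma$ has spectral norm at most $2D/k$. As $f=Pf$, it follows that
$|\mathbf 1_\Sigma f|\lesssim h\beta\eps$. Each coordinate outside $\Sigma$ then has
modulus $\lesssim h\beta\eps D^{-1/2}$. Apply
$\|g\|_b\le|g|^{2/b}\|g\|_\infty^{1-2/b}$ on $\Sigma$ and on its complement. In both cases
$\beta k^{1/b}\le k^{1/q}$, and so
\[
 \|f\|_b\lesssim h\eps\Big(\big(D^{1/r}k^{-1/q}\big)^{1-2/b}+k^{1/q}D^{-1/2}\Big).
\]
By \eqref{eq:gamma}, there is $0<\zeta<\gamma$ such that
$\max\{c_n(T),d_n(T)\}\lesssim h\eps k^{-\zeta}$.

Take $n=\lfloor\nu k^{-\zeta}\rfloor$. Then $n\to\infty$ as $k\to\infty$, $n\le k^3$, and
$\max\{c_n(T),d_n(T)\}\lesssim\eps k^{-\zeta/2}$. Together with \eqref{eq:lineslower},
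this proves the assertion for $\eta=\zeta/7$ and all large primes $k$.
\end{proof}

\appendix

\section{Auxiliary estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) Choose orthonormal vectors $h_i$ with $\|Sh_i\|>n^{-1/2}\pi_2(S)$ for as long as
possible. Since $\sum_i\|Sh_i\|^2\le\pi_2(S)^2$, there are fewer than $n$ of them. Take
their orthogonal complement.

(b) Write $R=BZ$ as in \eqref{eq:pietsch}. Restricting to the closure of the range of $Z$
and projecting off the kernel of $B$, we may assume $\dim H=\rank R$. Then
$|\tr R|=|\tr ZB|\le\sqrt{\dim H}\,\|ZB\|_{S_2}$, and $\|ZB\|_{S_2}\le\pi_2(R)$.

(c) Let $A:X\to Y$. By (b), the trace has norm at most $\sqrt n$ with respect to $\pi_2$
on the space of operators $WA$, $W:Y\to X$. Extend it with the same bound to a functional
$\varphi$ on all finite-rank operators on $X$. By reflexivity, the formula
$\langle Vx,x^*\rangle=\varphi(x^*\otimes x)$ defines an operator $V:X\to X$.
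Factorization through $\ell_2$ gives
\[
 \pi_2\Big(\sum_ix_i^*\otimes x_i\Big)\le\Big(\sum_i\|x_i^*\|^2\Big)^{1/2}
 \sup_{\|x^*\|\le1}\Big(\sum_i\langle x_i,x^*\rangle^2\Big)^{1/2},
\]
and therefore $\pi_2(V)\le\sqrt n$. For $x^*=A^*y^*$ we have
$x^*\otimes x=(y^*\otimes x)A$, so $\langle AVx,y^*\rangle=\langle Ax,y^*\rangle$.
Thus $AV=A$. The same argument for $A^*$ gives $U^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
(a) Let $g$ be a standard Gaussian vector in the span of the $B^*e_i^*$, $i\in\Omega$.
Then $\E|(Bg)_i|=\sqrt{2/\pi}\,|B^*e_i^*|$. Jensen's inequality and unconditionality give
the first bound. Combined with type $2$, it shows that
\begin{equation}\label{eq:twoconvex}
 \Big\|\Big(\sum_l(y^l)^2\Big)^{1/2}\Big\|_Y\lesssim\Big(\sum_l\|y^l\|_Y^2\Big)^{1/2}.
\end{equation}
Taking multiples of the basis vectors gives $\|y\|_Y\lesssim\|y\|_2$. The last assertion
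follows by duality.

(b) For independent signs $\epsilon_i$ we have
$|D_by^*|^2=\E\langle(\epsilon_ib_i)_i,y^*\rangle^2$, and
$\|(\epsilon_ib_i)_i\|_Y=\|b\|_Y$. This bounds the $2$-summing norm, and
\eqref{eq:type} gives the second estimate.

(c) Let $\mathcal C\subset[0,\infty)^\Omega$ consist of the vectors dominated
coordinatewise by a convex combination of squares of vectors in the unit ball of $Y$.
This set is compact, convex and closed under decreasing coordinates. Any nonnegative
vector outside it is therefore separated from it by a nonnegative functional. Hence
$\max_{u\in\mathcal U(Y)}\sum_iu_iy_i^2\le1$ implies $y^2\in\mathcal C$, and then
$\|y\|_Y\lesssim1$ by \eqref{eq:twoconvex}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} S. Chevet, \emph{S\'eries de variables al\'eatoires gaussiennes \`a valeurs
dans $E\hat\otimes_\varepsilon F$}, S\'eminaire sur la g\'eom\'etrie des espaces de Banach
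(1977--1978), Exp.~19.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely summing operators},
Cambridge University Press, 1995.

\bibitem{Gl} E. D. Gluskin, \emph{Norms of random matrices and widths of
finite-dimensional sets}, Mat. Sb. \textbf{120} (1983), 180--189.

\bibitem{Go} Y. Gordon, \emph{Some inequalities for Gaussian processes and applications},
Israel J. Math. \textbf{50} (1985), 265--289.

\bibitem{GKS} Y. Gordon, H. K\"onig and C. Sch\"utt, \emph{Geometric and probabilistic
estimates for entropy and approximation numbers of operators}, J. Approx. Theory
\textbf{49} (1987), 219--239.

\bibitem{Guo} F. Guo, \emph{Approximation numbers of critical Besov embeddings},
arXiv:2610.25910.

\bibitem{Hi} A. Hinrichs, \emph{Approximation numbers of identity operators between
symmetric sequence spaces}, J. Approx. Theory \textbf{118} (2002), 305--315.

\bibitem{LS} T. Lee and A. Shraibman, \emph{An approximation algorithm for approximation
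rank}, Proc. 24th IEEE Conference on Computational Complexity, 2009, 351--357.

\bibitem{LMPV} C. Liaw, A. Mehrabian, Y. Plan and R. Vershynin, \emph{A simple tool for
bounding the deviation of random matrices on geometric sets}, Lecture Notes in Math.
\textbf{2169}, Springer, 2017, 277--299.

\bibitem{Li} R. Linde, \emph{$s$-numbers of diagonal operators and Besov embeddings},
Rend. Circ. Mat. Palermo (2) Suppl. \textbf{10} (1985), 83--110.

\bibitem{Mi} T. Milo, \emph{Perturbed triangular matrices have high rank: proof and
applications}, arXiv:2612.14876.

\bibitem{Ne} M. Neykov, \emph{Polynomial-time near-optimal estimation over certain type-2
convex bodies}, arXiv:2512.22714.

\bibitem{PT} A. Pajor and N. Tomczak-Jaegermann, \emph{Subspaces of small codimension of
finite-dimensional Banach spaces}, Proc. Amer. Math. Soc. \textbf{97} (1986), 637--642.

\bibitem{Pi} A. Pietsch, \emph{Operator ideals}, North-Holland, 1980.

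\bibitem{TJ} N. Tomczak-Jaegermann, \emph{Banach--Mazur distances and finite-dimensional
operator ideals}, Longman, 1989.

\bibitem{Ul} M. Ullrich, \emph{On bounds between all s-numbers and widths of convex sets},
arXiv:2608.05024.

\bibitem{VVYZ} K. Varadarajan, S. Venkatesh, Y. Ye and J. Zhang, \emph{Approximating the
radii of point sets}, SIAM J. Comput. \textbf{36} (2007), 1764--1776.

\bibitem{Vy} J. Vyb\'iral, \emph{Widths of embeddings in function spaces}, J. Complexity
\textbf{24} (2008), 545--570.

\end{thebibliography}

\end{document}
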